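\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\trcl}{\mathrm{trcl}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\com}{\circ}
\newcommand{\cut}{\setminus}
\newcommand{\Sig}{\Sigma_1(V_\kappa\cup\OR)}

\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1.}\ }

\title{Definable wellorders of higher rank\\ above infinitely many measurables}
\author{Claude}
\date{Autonomous unpublished manuscript}

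\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be a limit of measurable cardinals. Schlutzenberg proved that every $\Sig$ wellorder of a subset of $\pow(\kappa)$ has length $<\kappa^+$. We show that $\pow(\kappa)$ can be replaced by $V_u$, where $u=u_2(\kappa)$ is the second uniform indiscernible for bounded subsets of $\kappa$, and we extend the accompanying perfect set theorem to the same ranks. The ordinal $u$ is optimal, whatever the cofinality of $\kappa$: there is an inner model in which $\kappa$ is still a limit of measurables and $2^\kappa$ subsets of $u_2(\kappa)$ carry a $\Sigma_1(\OR)$ wellorder. More generally, we prove a dichotomy of Mansfield--Solovay type for $\Sig$ classes of arbitrary sets. It gives, at every rank, a bound on the size of definably wellorderable sets, and each of these bounds is sharp in the inner model.
\end{abstract}

\section{Introduction}

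Let $\kappa$ be a limit of measurable cardinals. We ask how large a set of given rank can be, if it has a wellorder which is $\Sigma_1$-definable from ordinals and elements of $V_\kappa$. The closest earlier work is by L\"ucke and M\"uller \cite{LM} and Schlutzenberg \cite{Sch}. Extending \cite[Theorem 1.1]{LM} and answering \cite[Questions 10.3, 10.4]{LM}, Schlutzenberg proved in \cite[Theorem 3.3]{Sch} that:
\begin{enumerate}
\item[(i)] no set $D\sub\pow(\kappa)$ of cardinality $>\kappa$ has a $\Sig$ wellorder,
\item[(ii)] if such a set $D$ is itself $\Sig$, then it contains the range of a perfect embedding of ${}^{\cof(\kappa)}\kappa$, and
\item[(iii)] no $\Sig$ subset of $\kappa^+\times\pow(\kappa)$ restricts to an injective function on a club.
\end{enumerate}
Here the objects being ordered have rank at most $\kappa$. Some limit on their rank is needed, since $\in$ wellorders $\kappa^+$. The right limit turns out to be
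\[ u=u_2(\kappa)=\sup\{\kappa^{+L[a]}\mid a\text{ is a bounded subset of }\kappa\}, \]
the second uniform indiscernible for bounded subsets of $\kappa$, which lies strictly between $\kappa$ and $\kappa^+$. Welch \cite{Welch} connected this ordinal with the $\Sigma_1$-definable subsets of stably measurable cardinals.

In \S\ref{sec:wo} we show in Theorem~\ref{tm:main} that (i) and (iii) hold with $V_u$ in place of $\pow(\kappa)$, and that (ii) extends to $V_u$ as well. For example, a $\Sig$ wellorder of a subset of $\pow(\pow(\kappa))$, or of $V_{\kappa+\kappa}$, still has length $<\kappa^+$.

This comes from a dichotomy with no restriction on rank. In \S\ref{sec:stable} we define a transitive class $\HS$, which is an increasing union of iterates of $V$ and has only $\kappa$ elements of rank $<u$. By Theorem~\ref{tm:dich}, for every $\Sig$ class $D$, either
\begin{enumerate}
\item[--] $D\sub\HS$, or
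\item[--] $D$ has at least $2^\kappa$ elements and has no $\Sig$ wellorder.
\end{enumerate}
So $\HS$ plays the role that $L$ plays in the theorems of Mansfield and Solovay on $\Sigma^1_2$ sets and wellorders \cite{Man70,Man75,Sol}.

In \S\ref{sec:LU} we show that these results are optimal. Every limit of measurables $\kappa$ remains one in an inner model $L[\vec U]$, and there $\HS$ is exactly the class of sets $x$ such that $\{x\}$ is $\Sig$. In that model our bound is sharp at every rank, and a $\Sigma_1(\OR)$ wellorder of length $\geq\kappa^+$ already occurs among the subsets of $u_2(\kappa)$.

As in \cite{LS,LM,Sch}, we move elements of a $\Sigma_1$ class by iteration maps. The proofs of (i) and (ii) use that only $\kappa$ many subsets of $\kappa$ are fixed by all short iterations with high critical point, and that two subsets of $\kappa$ can be told apart by their initial segments. Both features are lost at the next rank. For instance, suppose $\cof(\kappa)=\om$, and let $A$ be a cofinal set of inaccessibles of ordertype $\om$. The set of all finite modifications of $A$ within $\kappa$ is fixed by every iteration lying in $V_\kappa$, and there are $2^\kappa$ such sets. Most of our work goes into identifying the fixed points of iteration maps at arbitrary ranks. The facts on iterations needed for this are in \S\ref{sec:it}.

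Some questions are listed in \S\ref{sec:q}.

\subsection{Notation}

We work in ZFC. A class is $\Sigma_1(X)$ if it has a $\Sigma_1$ definition using finitely many elements of $X$ as parameters. The spaces ${}^\eta\kappa$ and $\pow(\kappa)$ have the topologies given by agreement on proper initial segments, and a \emph{perfect embedding} $\iota:{}^\eta\kappa\to\pow(\kappa)$ is a homeomorphism onto its range.

We write $i[X]$ for a pointwise image and $i^{-1}[X]$ for a preimage. If $i:Q\to P$ is elementary and $C$ is a class definable over $Q$, then $i(C)$ is the class defined over $P$ in the same way from the images of the parameters. So $i\com j=i(j)\com i$ for every definable map $j$ of $Q$ into itself. Iteration maps of $V$ take their values in $V$, and we compose them as maps from $V$ to $V$.

\section{Iterations of a Sequence of Measures}\label{sec:it}

The methods of this section go back to Kunen \cite{Kunen70,Kunen73} and Mitchell \cite{Mitchell}. In particular Lemma~\ref{lem:norm} is folklore; we prove it because we need its statement about generators.

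\subsection{Normal and Complete Iterations}

\begin{dfn}
Let $Q$ be an inner model of ZFC. A \emph{measure sequence} of $Q$ is a sequence $\vec W=\langle W_\nu\rangle_{\nu\in S}\in Q$ such that for all $\nu\in S$, $Q\models$ ``$W_\nu$ is a normal measure on $\nu$'' and $\sup(S\cap\nu)<\nu$.

An \emph{iteration} of $(Q,\vec W)$ with $\theta$ \emph{steps} is a linear iteration $\langle Q_\alpha,i_{\alpha\beta}\rangle_{\alpha\leq\beta\leq\theta}$ of $Q_0=Q$ in which step $\alpha$ is the ultrapower by $i_{0\alpha}(\vec W)_{\nu_\alpha}$, for some $\nu_\alpha\in i_{0\alpha}(S)$. The sequence $\langle\nu_\alpha\rangle_{\alpha<\theta}$ need not be in $Q$. We often refer to the iteration by its \emph{map} $i=i_{0\theta}$. It is \emph{normal} if the $\nu_\alpha$ strictly increase. For $I\in\pow(S)\cap Q$, it is \emph{from $I$} if always $\nu_\alpha\in i_{0\alpha}(I)$. A \emph{round} is an iteration by one measure and its images.

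The \emph{generator} and the \emph{target} of step $\alpha$ are
\[ c_\alpha=i_{\alpha+1,\theta}(\nu_\alpha)\quad\text{and}\quad\lambda_\alpha=i_{\alpha\theta}(\nu_\alpha). \]
The \emph{height} of $\lambda\in i(S)$ is the ordertype of $\{\alpha\mid\lambda_\alpha=\lambda\}$.
\end{dfn}

We use the following standard facts; see \cite[Chapter 19]{Jech}. All models of an iteration of an inner model are wellfounded. The range of $i_{\alpha\theta}$ consists of the sets $i(h)(\vec c)$, where $h\in Q$ and $\vec c$ is a finite sequence from $\{c_\beta\mid\beta<\alpha\}$. If $i$ is from $S\cap(\delta+1)$, with $\delta$ infinite, we can take $\dom(h)=\delta^n$. In that case every element of $Q_\theta$ lies in $i(Y)$ for some $Y$ of size $\leq|\delta|$, and for infinite $X$,
\begin{equation}\label{eq:size} |i(X)|\leq|X|^{|\delta|}+|\theta|. \end{equation}
An iteration map from $I$ is continuous at every limit ordinal whose cofinality in $Q$ is not in $I$. Finally, suppose a round starts with a measure on $\nu$ and has $\theta$ steps, where $\theta>2^{|\nu|}$ is a cardinal. Then it sends $\nu$ to $\theta$, and if $\theta$ is regular, it sends the measure to the restriction to $Q_\theta$ of the club filter on $\theta$.

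If $\alpha<\beta$ and $\lambda_\alpha=\lambda_\beta$, then $i_{\alpha+1,\beta}(\nu_\alpha)<i_{\alpha\beta}(\nu_\alpha)=\nu_\beta$, and so $c_\alpha<c_\beta<\lambda_\beta$. Thus the height of $\lambda$ is also the ordertype of the set of generators with target $\lambda$, and it is at most $\lambda$.

\begin{lem}\label{lem:norm}
For every iteration of $(Q,\vec W)$ there is a normal one with the same last model, map, generators and targets, and hence the same heights.
\end{lem}
\begin{proof}
Let $i:Q\to P$ be the map and $G$ the set of generators. For $X\sub\OR$ let
\[ H(X)=\{i(h)(\vec\xi)\mid h\in Q,\ \vec\xi\in X^{<\om}\}\prec P. \]
Consider step $\alpha$. Write $c=c_\alpha$, $\lambda=\lambda_\alpha$, $W=i(\vec W)_\lambda$ and $\sigma_\alpha=\sup(i(S)\cap\lambda)$. Then
\begin{equation}\label{eq:gen}
\sigma_\alpha<c,\qquad H(c)\cap\lambda=c,\qquad A\in W\iff c\in A\quad\text{for }A\in H(c)\cap\pow(\lambda).
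\end{equation}
If $\theta=\alpha+1$ this is clear, as then $H(c)\sub\rg(i_{\alpha,\alpha+1})$. For each single $h$ it is a first order property of $i(h),i(\vec W),c,\lambda$, so the rest of the iteration preserves it. Note that $\lambda$ is the least element of $i(S)$ above $\sigma_\alpha$, so $\lambda\in H(c)$.

Call a finite $F\sub G$ \emph{closed} if the target of each $c\in F$ is in $H(F\cap c)$. Initial segments and finite unions of closed sets are closed. We claim that if $F$ is closed and $\xi\in H(F)$ is an ordinal, then $\xi\in H(F\cap(\xi+1))$. For suppose $c=\max F>\xi$, let $\lambda,W$ be as above, and write $\xi=i(h)(\vec d,c)$ with $\vec d$ from $F\cap c$. The set $\{\beta<\lambda\mid i(h)(\vec d,\beta)=\xi\}$ is in $H(c)$ and contains $c$, so it is in $W$. Hence $\xi$ is definable from $i(h),\vec d,W$, and $\xi\in H(F\cap c)$. Repeating this gives the claim.

Next, each $c_\alpha$ belongs to a closed set, by induction on $\alpha$. Indeed $\sigma_\alpha\in\rg(i_{\alpha\theta})$, so by induction $\sigma_\alpha\in H(F)$ for some closed $F$. By the claim we may take $F\sub\sigma_\alpha+1$. Then $\lambda_\alpha\in H(F)$, so $F\cup\{c_\alpha\}$ is closed.

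It follows that $H(G\cap c)=H(c)$ for every $c\in G$. The transitive collapses of the models $H(G')$, for initial segments $G'$ of $G$, form a continuous elementary chain from $Q$ to $P$. By (\ref{eq:gen}), the collapse of $H(G\cap c)$ sends the target of $c$ to $c$, and the next map in the chain is the ultrapower by the collapse of $W$. So the chain is a normal iteration, as required.
\end{proof}

\begin{lem}\label{lem:bdd}
Let $\Lambda$ be regular and uncountable, and consider a normal iteration with $\Lambda$ steps whose heights are all $<\Lambda$. If $i_{0\alpha}(\xi)<\Lambda$ for all $\alpha<\Lambda$, then $i_{0\Lambda}(\xi)<\Lambda$.
\end{lem}
\begin{proof}
Otherwise there is $\alpha_0$ such that for all $\alpha\in[\alpha_0,\Lambda)$ we have $\Lambda=i_{\alpha\Lambda}(\zeta_\alpha)$ for some $\zeta_\alpha<\Lambda$. Each $i_{\alpha\Lambda}[\zeta_\alpha]$ is bounded in $\Lambda$. So for club many limits $\beta$ we have $i_{\beta\Lambda}[\zeta_\beta]=\bigcup_{\alpha_0\leq\alpha<\beta}i_{\alpha\Lambda}[\zeta_\alpha]\sub\beta$, whence $\zeta_\beta\leq\beta\leq\nu_\beta$. Since $i_{\beta\Lambda}$ has critical point $\nu_\beta$ and moves $\zeta_\beta$, we get $\zeta_\beta=\nu_\beta$. So $\Lambda$ has height $\Lambda$, a contradiction.
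\end{proof}

\begin{lem}\label{lem:complete}
Let $I\in\pow(S)\cap Q$ and $\gamma>0$. In $Q$ there is a normal iteration $J$ in which all elements of $J(I)$ have height $\gamma$ and all other heights are $0$. Every iteration with this property, whether or not it is in $Q$, has the same last model, map, generators and targets as $J$. If $Q\models$ ``$\Lambda$ is regular, uncountable and greater than $\gamma$ and $2^{|\sup I|}$'', then $J$ has fewer than $\Lambda$ steps.
\end{lem}
\begin{proof}
Work in $Q$. While the current image of $I$ has an element which is not a target, perform a round of $\gamma$ steps at the least such element. By induction, the targets form an initial segment of the image of $I$ and are never moved after their round, and the iteration is normal. Let $\delta=\sup I$. If the process lasted $\Lambda$ steps, then $i_{0\Lambda}(\delta)\geq\Lambda$, whereas $i_{0\alpha}(\delta)<\Lambda$ for all $\alpha<\Lambda$ by (\ref{eq:size}). This contradicts Lemma~\ref{lem:bdd}.

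For uniqueness, by Lemma~\ref{lem:norm} we need only consider normal iterations. These cannot return to a measure once they have passed it, so the prescribed heights force each step to be the one just described.
\end{proof}

We denote this iteration by $J^I_\gamma$ and call it \emph{complete}.

\begin{lem}\label{lem:abs}
Let $\gamma$ be an uncountable cardinal, $I\in\pow(S\cap\gamma)\cap Q$ and $J=J^I_\gamma:Q\to N$. Let $i:Q\to P$ be an iteration map from $I$ with $i(\gamma)=\gamma$. Then $i$ followed by $i(J)$ has the same last model, map, generators and targets as $J$. In particular
\[ i(N)=N\quad\text{and}\quad i\com J=i(J)\com i=J. \]
\end{lem}
\begin{proof}
By elementarity, $i(J)$ is the complete iteration of $P$ for $i(I)$ and $\gamma$. The targets of $i$ are $<\gamma$, and hence so are its heights. So in the concatenation, each element of the image of $I$ has height $\beta+\gamma=\gamma$, for some $\beta<\gamma$. Apply Lemma~\ref{lem:complete}.
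\end{proof}

\subsection{Iterations of $V$}\label{subsec:V}

For the rest of the paper, $\kappa$ is a limit of measurables and $\eta=\cof(\kappa)$. Fix a measure sequence $\vec U=\langle U_\nu\rangle_{\nu\in S}$ of $V$ such that $S$ is cofinal in $\kappa$ and has ordertype $\eta$, with $\eta<\min S$ if $\kappa$ is singular. An \emph{iteration of $V$} is an iteration of $(V,\vec U)$. Since $\eta\notin S$, its map is continuous at $\kappa$.

\begin{dfn}
An iteration of $V$ is \emph{above $\delta$} if it is from $S\cut\delta$. It is \emph{below $\delta$} if it has fewer than $\delta$ steps and is from $S\cap\delta'$ for some $\delta'<\delta$. It is \emph{bounded} if it is below $\kappa$. A \emph{stack} is a concatenation of finitely many rounds, and an \emph{$\om$-stack} is a concatenation of at most $\om$ rounds.

For $\delta<\beta<\kappa$ with $\beta$ inaccessible, let $k^\delta_\beta=J^{S\cap[\delta,\beta)}_\beta$.
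\end{dfn}

By (\ref{eq:size}), if $\gamma=\kappa$ or $\gamma$ is inaccessible, then every iteration below $\gamma$ fixes $\gamma$. By Lemma~\ref{lem:complete}, $k^\delta_\beta$ is below every inaccessible greater than $\beta$.

\begin{lem}\label{lem:k}
Let $\delta<\beta<\beta'<\kappa$, with $\beta,\beta'$ inaccessible. Suppose $w$ is moved by some iteration map $d$ which is above $\delta$ and below $\beta$. Then $w\notin\rg(k^\delta_\beta)$ and $k^\delta_\beta(w)\notin\rg(k^\delta_{\beta'})$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:abs}, $d$ fixes $\rg(k^\delta_\beta)$ and $\rg(k^\delta_{\beta'})$ pointwise, and $k^\delta_\beta\com k^\delta_{\beta'}=k^\delta_{\beta'}$. So $w$ is in neither range, and $k^\delta_\beta(w)=k^\delta_{\beta'}(w')$ would give $w=k^\delta_{\beta'}(w')$.
\end{proof}

Given iteration maps $p:V\to M$ and $j$ of $V$, we can form the usual \emph{copy} of $j$ to $M$. This is an iteration of $(M,p(\vec U))$ with as many steps as $j$. The copy maps start with $p$, commute with the iteration maps, and carry the measure, generator and target of each step of $j$ to those of the copy. We need the following form of Kunen's commuting lemma, which is a case of \cite[Lemma 2.10]{Sch}.

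\begin{fact}\label{fact:copy}
Let $\delta$ be inaccessible, let $p:V\to M$ be below $\delta$, and let $j$ be an iteration map of $V$ above $\delta$. Then the copy of $j$ to $M$ has last model $j(M)$ and map $j\rest M$.
\end{fact}

\begin{lem}\label{lem:sing}
Suppose $\kappa$ is singular. Then the heights of an iteration of $V$, or of an iterate of $V$, form a function on $S$, and this function determines the iteration map. If $p,j$ are as in Fact~\ref{fact:copy} and $p$ fixes all heights of $j$, then $p\com j=j\com p$.
\end{lem}
\begin{proof}
As $|S|<\min S$, every iteration map sends $S$ to its pointwise image. A normal iteration passes through this image in order, so the first assertion follows from Lemma~\ref{lem:norm}. For the second, $p(j)$ and the copy of $j$ are iterations of $M$ with the same heights. So $p(j)=j\rest M$, and $p\com j=p(j)\com p=j\com p$.
\end{proof}

\begin{dfn}
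Let $\lambda\leq\eta$ be a limit ordinal. A sequence $\langle e_l\rangle_{l<\lambda}$ of iteration maps of $V$ is \emph{separated} by inaccessibles $\delta_l<\kappa$ if for all $l$, we have $\delta_l>\sup_{m<l}\delta_m$, and $e_l$ is above $\delta_l$ and below $\delta_{l+1}$. For $l\leq m\leq\lambda$ we define the \emph{composite} $e_{lm}:V\to M_{lm}$ by recursion on $m$. The iteration $e_{ll}$ is trivial, $e_{l,m+1}$ is $e_{lm}$ followed by the copy of $e_m$ to $M_{lm}$, and at limits we take unions.
\end{dfn}

Counting steps shows that $e_{lm}$ is below $\delta_m$ when $m<\lambda$. It is always above $\delta_l$.

\begin{lem}\label{lem:comp}
For $l\leq m\leq n\leq\lambda$ we have $e_{ln}=e_{mn}\com e_{lm}$ and $e_{ln}(\kappa)=\kappa$. Every element of $M_{0\lambda}$ is in $\rg(e_{m\lambda})$ for all large $m<\lambda$.
\end{lem}
\begin{proof}
By induction on $n$, we have $M_{ln}=e_{mn}(M_{lm})$, and the iteration map $M_{lm}\to M_{ln}$ is $e_{mn}\rest M_{lm}$. At a successor step, Fact~\ref{fact:copy} says that $M_{ln}\to M_{l,n+1}$ and $M_{mn}\to M_{m,n+1}$ are both restrictions of $e_n$. At a limit $n$, the system with limit $M_{ln}$ therefore consists of the images of $M_{lm}$ along the system with limit $M_{mn}$. This gives everything except that $\kappa$ is fixed. That is clear if $e_{ln}$ is bounded. Otherwise $n=\lambda$, the $\delta_m$ are cofinal in $\kappa$, and $e_{l\lambda}[\delta_m]=e_{lm}[\delta_m]\sub\delta_m$ for $m\geq l$.
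\end{proof}

For stacks $s\sub t$ on $V$, with $s$ an initial segment of $t$, write $j_s:V\to M_s$ and $j_{st}:M_s\to M_t$ for the iteration maps.

\begin{lem}\label{lem:capture}
Let $\gamma=\kappa$ or $\gamma<\kappa$ be inaccessible, let $I\sub S\cap\gamma$ and let $J=J^I_\gamma:V\to N$. Then for every $v\in N$, every stack $s$ from $I$ below $\gamma$ extends to a stack $t$ from $I$ below $\gamma$ such that $v\in\rg(j_t(J))$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:abs}, the classes $\rg(j_t(J))$ are elementary submodels of $N$ which contain $\rg(J)$ and grow as $t$ is extended. So it suffices to consider generators $c$ of $J$, and we argue by induction on $c$, for all $s$. As $J$ is normal, the target $\lambda$ of $c$ has the form $J(h)(\vec d)$ for smaller generators $\vec d$. So, after extending $s$, we have $\lambda=j_s(J)(\bar\lambda)$ for some $\bar\lambda\in j_s(I)$. Say $c$ is the $\beta$th generator with target $\lambda$. Let $t$ be $s$ followed by a round of $\beta+1$ steps at $\bar\lambda$. Then $t$ followed by $j_t(J)$ has the same generators and targets as $J$, and its first $\beta+1$ steps with target $\lambda$ occur in $t$. Hence $c\in\rg(j_t(J))$.
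\end{proof}

The last lemma of this section substitutes for commutativity when $\kappa$ is regular.

\begin{lem}\label{lem:pull}
Let $\delta<\kappa$ be inaccessible, let $p:V\to M$ be below $\delta$, and let $j$ be the map of a bounded $\om$-stack above $\delta$. Then $p\com j=j'\com p$ for some bounded iteration map $j'$ of $V$ above $\delta$.
\end{lem}
\begin{proof}
By Fact~\ref{fact:copy}, it is enough to find $j'$ whose copy to $M$ is $p(j)$. We build it one round at a time. Let $s$ consist of the first $n$ rounds of $j$, and suppose we have a stack $s'$ whose copy is $p(s)$. Let $\sigma:M_{s'}\to p(M_s)$ be the copy map. Then $\rg(\sigma)$ contains $p(j_s(h))=\sigma(j_{s'}(h))$ for every $h$, and it contains all generators of $p(s)$. Since $p$ sends generators of $s$ to generators of $p(s)$, we get $p[M_s]\sub\rg(\sigma)$. If the next round of $j$ starts with the measure $W$ and has $\theta$ steps, let the next round of $j'$ start with $\sigma^{-1}(p(W))$ and have $p(\theta)$ steps. If $j$ is from $I$ then so is $j'$, and $j'$ has fewer than $p(\kappa)=\kappa$ steps.
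\end{proof}

\section{Fixed Points of Iteration Maps}\label{sec:stable}

\begin{dfn}\label{dfn:stable}
Let $\mu<\kappa$. A set is \emph{$\mu$-fixed} if it is fixed by every iteration map of $V$ which is above $\mu$ and fixes $\kappa$. It is \emph{stable} if it is $\mu$-fixed for some $\mu<\kappa$. Let $\HS$ be the class of all $x$ such that every element of $\trcl(\{x\})$ is stable. Let
\[ \pi_\mu=J^{S\cut\mu}_\kappa:V\to N_\mu. \]
For an ordinal $\rho$, let $\rho_\mu$ be the ordertype of the set of $\mu$-fixed ordinals below $\rho$, and let $\rho^-=\sup_{\mu<\kappa}\rho_\mu$.
\end{dfn}

Since $V_\mu\cup\OR\sub N_\mu$, the next lemma implies that $V_\kappa\cup\OR\sub\HS$. For ordinals this is a version of \cite[Lemma 2.12]{Sch}.

\begin{lem}\label{lem:N}
Let $\mu<\kappa$. Then:
\begin{enumerate}
\item Every element of $\rg(\pi_\mu)$ is $\mu$-fixed.
\item For every $\delta<\kappa$ there is a bounded $a\sub\kappa$ such that $\pi_\mu(V_\delta)$ belongs to $L[a]$ and has cardinality $\leq\kappa$ there.
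\item $N_\mu\sub\HS$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1: Apply Lemma~\ref{lem:abs}.

Part 2: We may assume $\delta>\mu$ is inaccessible. Let $I=S\cap[\mu,\delta]$. The iteration $\pi_\mu$ begins with $J^I_\kappa$, and its remaining critical points exceed the image of $\delta$. So $\pi_\mu(V_\delta)=J^I_\kappa(V_\delta)$. Take a bounded $a\sub\kappa$ with $V_{\delta+\om}\in L[a]$. By induction on the steps, the versions of $J^I_\kappa$ computed in $V$ and in $L[a]$ give the same image of $V_{\delta+\om}$ and agree on it, because all functions needed to compute the ultrapower of that image lie in the image. Now apply Lemma~\ref{lem:complete} and (\ref{eq:size}) in $L[a]$, with $\Lambda=\kappa^{+L[a]}$.

Part 3: Continuing, let $g:\kappa\to\pi_\mu(V_\delta)$ be the least surjection in $L[a]$. It is definable over $L[a]$ from $\kappa$ and elements of $V_\kappa$, so it is stable, and so are its values. As $\pi_\mu$ is continuous at $\kappa$, this shows that all generators of $\pi_\mu$ are stable. By part 1, so is every set $\pi_\mu(h)(\vec c)$. These sets make up the transitive class $N_\mu$.
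\end{proof}

The next two lemmas give a converse. For a single measure, intersections of iterates were analyzed by Bukovsk\'y \cite{Buk} and Dehornoy \cite{Deh}; see also \cite[Lemma 2.8]{Sch}.

\begin{lem}\label{lem:witness}
Let $s$ be a bounded stack above $\mu$, and let $z\in M_s$ be such that $z\sub N_\mu$ and $z\notin\rg(j_s(\pi_\mu))$. Then there is a bounded stack $t\supseteq s$ above $\mu$ such that $z\notin\rg(k\com j_{st})$ for every iteration map $k$ of $M_t$ which is from $j_t(S\cut\mu)$ and fixes $\kappa$.
\end{lem}
\begin{proof}
Let $\pi=j_s(\pi_\mu):M_s\to N_\mu$ and $w=\pi^{-1}[z]\in M_s$. Pick $v\in z\mathbin{\triangle}\pi(w)$. Then $v\in N_\mu$, so Lemma~\ref{lem:capture} gives $t\supseteq s$ and $\bar v$ with $v=j_t(\pi_\mu)(\bar v)$.

Let $k$ be as in the statement, $m=k\com j_{st}$ and $\pi'=m(\pi)$. By Lemma~\ref{lem:abs},
\[ m\com\pi=\pi=\pi'\com m\quad\text{and}\quad\pi'\com k=j_t(\pi_\mu). \]
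Suppose $z=m(z')$. Since $m$ fixes $\rg(\pi)$ pointwise, $\pi^{-1}[z']=\pi^{-1}[z]=w$. Applying $m$ to the equation $\pi^{-1}[z']=w$ gives $(\pi')^{-1}[z]=m(w)$. As $v=\pi'(k(\bar v))$, we get
\[ v\in z\iff k(\bar v)\in m(w)\iff v\in\pi'(m(w))=\pi(w), \]
contrary to the choice of $v$.
\end{proof}

\begin{lem}\label{lem:main}
Suppose $x$ is fixed by every bounded $\om$-stack above $\mu$. If $\eta=\om$, suppose also that $x\sub\HS$. Then $x\in\rg(\pi_\mu)$.
\end{lem}
\begin{proof}
It suffices to show that $\trcl(x)\sub N_\mu$. For $x=j_t(x)$ for every bounded stack $t$ above $\mu$, so we can then apply Lemma~\ref{lem:witness} with $s$ and $k$ trivial.

So suppose $z$ is $\in$-minimal in $\trcl(x)\cut N_\mu$. Then $z\sub N_\mu$, and $z$ is in the last model of every bounded $\om$-stack above $\mu$. Thus Lemma~\ref{lem:witness} applies to $z$ and every bounded stack $s$ above $\mu$.

\head{Case 1} $\eta>\om$.

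Let $s_0$ be trivial, and let $s_{n+1}\supseteq s_n$ be given by Lemma~\ref{lem:witness} for $s_n$. The union of the $s_n$ is a bounded $\om$-stack above $\mu$, so $z$ is in its last model. That model is a direct limit, so $z$ is in the range of the map from some $M_{s_n}$. This contradicts the choice of $s_{n+1}$.

\head{Case 2} $\eta=\om$.

Take $\delta\in S\cut\mu$ such that $z$ is $\delta$-fixed. The set $I=S\cap[\mu,\delta)$ is finite, so $J=J^I_\delta$ is a bounded stack and $z$ is in its last model. By Lemma~\ref{lem:capture}, $z=j_s(J)(\bar z)$ for some stack $s$ from $I$ below $\delta$ and some $\bar z\in M_s$. Let $t\supseteq s$ be given by Lemma~\ref{lem:witness}. Choose an inaccessible $\beta\in(\delta,\kappa)$ such that $t$ is below $\beta$, and let $e=k^\delta_\beta$. Then $e(\delta)=\beta$, and
\[ z=e(z)=m(\bar z),\quad\text{where } m=e(j_s(J))\com(e\rest M_s). \]
By Fact~\ref{fact:copy}, $e\rest M_s:M_s\to e(M_s)$ is an iteration map giving height $\beta$ to the images of the elements of $S\cap[\delta,\beta)$. By elementarity, $e(j_s(J))$ is an iteration map of $e(M_s)$ giving height $\beta$ to the images of the elements of $I$. All other heights are $0$. So by Lemmas~\ref{lem:complete} and~\ref{lem:abs},
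\[ m=j_s(k^\mu_\beta)=j_t(k^\mu_\beta)\com j_{st}. \]
This contradicts the choice of $t$.
\end{proof}

\begin{tm}\label{tm:HS}
Assume ZFC and let $\kappa$ be a limit of measurables. Then:
\begin{enumerate}
\item For $\mu<\kappa$, $\rg(\pi_\mu)$ is the class of $\mu$-fixed elements of $\HS$.
\item The models $N_\mu$ increase with $\mu$, and $\HS=\bigcup_{\mu<\kappa}N_\mu=\bigcup_{\mu<\kappa}\rg(\pi_\mu)$.
\item $\pi_\mu(\kappa)=u$ for all $\mu<\kappa$. The set $\HS\cap V_u$ has cardinality $\kappa$, and it consists of those $x\in V_u$ which belong to $L[a]$ for some bounded $a\sub\kappa$.
\item $|\HS\cap V_\rho|=|V_{\rho^-}|$ for every $\rho\geq\kappa$.
\end{enumerate}
\end{tm}
\begin{proof}
Parts 1 and 2: These follow from Lemmas~\ref{lem:N} and~\ref{lem:main}. To see that $N_\mu\sub N_\nu$ for $\mu\leq\nu$, note that each $\pi_\mu(V_\xi)$ is a $\nu$-fixed element of $\HS$.

Part 3: By Lemma~\ref{lem:N} part 2 and continuity, $\pi_\mu(\kappa)\leq u$. Given a bounded $a\sub\kappa$, take $\nu\in S\cut\mu$ with $a\in V_\nu$. Then $L[a]\sub N_\nu\sub\HS$ and $\pi_\nu(\nu)=\kappa$. By part 1, $\pi_\mu\rest\OR$ enumerates a subclass of the class enumerated by $\pi_\nu\rest\OR$. So
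\[ \kappa^{+L[a]}\leq\kappa^{+N_\nu}=\pi_\nu(\nu^+)\leq\pi_\mu(\nu^+). \]
Therefore $\pi_\mu(\kappa)=u$. By part 2, $\HS\cap V_u=\bigcup_{\mu<\kappa}\pi_\mu[V_\kappa]$. This set has cardinality $\kappa$, and each of its elements is in some $L[a]$ by Lemma~\ref{lem:N}.

Part 4: By parts 1 and 2, $\HS\cap V_\rho=\bigcup_{\mu<\kappa}\pi_\mu[V_{\rho_\mu}]$. Also $\rho_\mu\geq\mu$, so $\rho^-\geq\kappa$.
\end{proof}

\begin{rem}
Since $\pi_\mu(\kappa)=u$ and $\pi_\mu\rest\mu$ is the identity, we have $\rho^-=\kappa$ for $\kappa\leq\rho\leq u$, and $(u+\alpha)^-=\kappa+\alpha$ for $\alpha\leq\kappa$. After that, $\rho^-=\kappa+\kappa$ for all $\rho$ from $u+\kappa$ to $u+u$.
\end{rem}

Call $y$ \emph{minimal} if $y\sub\HS$ but $y\notin\HS$. If $x\notin\HS$, then $\trcl(\{x\})$ has a minimal element in this sense.

\begin{lem}\label{lem:min}
\begin{enumerate}
\item If $y$ is minimal and $\delta<\kappa$, then $y\notin\rg(k^\delta_\beta)$ for all large inaccessibles $\beta<\kappa$.
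\item If $j$ is an iteration map of $V$ with $j(\kappa)=\kappa$, and $y\sub\HS$, then $j(y)\sub\HS$.
\item If $p$ is a bounded iteration map of $V$ and $x\notin\HS$, then $p(x)\notin\HS$.
\end{enumerate}
In particular, bounded iteration maps send minimal sets to minimal sets.
\end{lem}
\begin{proof}
Part 1: By Lemma~\ref{lem:main}, some bounded iteration above $\delta$ moves $y$. Apply Lemma~\ref{lem:k}.

Part 2: By Theorem~\ref{tm:HS}, it suffices to show that $j(N_\mu)\sub\HS$ for all $\mu<\kappa$. We may assume $j$ is normal. Its steps from $S\cap\mu$ then form an initial segment $p:V\to M$, which is bounded since its critical points lie below $j(\mu)<\kappa$. The remainder is from $p(S\cut\mu)$ and fixes $\kappa$, so $j(N_\mu)=p(N_\mu)$ by Lemma~\ref{lem:abs} applied to $M$.

Take an inaccessible $\delta\in(\mu,\kappa)$ with $p$ below $\delta$. If $i$ is an iteration map of $V$ above $\delta$ which fixes $\kappa$, then by Fact~\ref{fact:copy}, $i\rest M$ is an iteration map of $M$ from $p(S\cut\mu)$. By Lemma~\ref{lem:abs} it fixes $\rg(p(\pi_\mu))$ pointwise. So this range consists of stable sets. Every element of the transitive class $p(N_\mu)$ is the value of a function in this range at finitely many ordinals, and hence is stable.

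Part 3: Suppose $p(x)\in\HS$, and let $y\in\trcl(\{x\})$ be minimal. Take an inaccessible $\delta<\kappa$ such that $p$ is below $\delta$ and $p(y)$ is $\delta$-fixed. For a bounded $\om$-stack $j$ above $\delta$, Lemma~\ref{lem:pull} gives $p(j(y))=j'(p(y))=p(y)$, so $j(y)=y$. By Lemma~\ref{lem:main}, $y\in\HS$, a contradiction.
\end{proof}

\section{Wellorders and Perfect Sets at Higher Ranks}\label{sec:wo}

We now strengthen the three parts of \cite[Theorem 3.3]{Sch}.

\begin{tm}\label{tm:main}
Assume ZFC, let $\kappa$ be a limit of measurables and let $u=u_2(\kappa)$. Let $D\sub V_u$ have cardinality $>\kappa$. Then:
\begin{enumerate}
\item $D$ has no $\Sig$ wellorder.
\item If $D$ is $\Sig$, then $|D|\geq2^\kappa$.
\item If $\Phi$ is a $\Sig$ function from a subset of $\pow(\kappa)$ onto $D$, then there is a perfect embedding $\iota:{}^{\cof(\kappa)}\kappa\to\pow(\kappa)$ such that $\rg(\iota)\sub\dom(\Phi)$ and $\Phi\com\iota$ is injective.
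\item If $R\sub\OR\times V_u$ is $\Sig$ and $C$ is any set of more than $\kappa$ ordinals, then $R\rest C$ is not an injective function with domain $C$.
\end{enumerate}
\end{tm}

The perfect set theorem of \cite{Sch} is part 3 with $\Phi$ the identity. If $D$ is $\Sig$ and its elements have transitive closures of size $\leq\kappa$, we can instead take $\Phi$ to be the usual decoding map. This gives a perfect set of codes for pairwise distinct elements of $D$.

The following is the version for arbitrary ranks. Recall that $V_\kappa\cup\OR\sub\HS$.

\begin{tm}\label{tm:dich}
Assume ZFC and let $\kappa$ be a limit of measurables. Let $D$ be a $\Sigma_1(\HS)$ class with $D\not\sub\HS$. Then:
\begin{enumerate}
\item $D$ has at least $2^\kappa$ elements.
\item $D$ has no $\Sigma_1(\HS)$ wellorder.
\end{enumerate}
Hence for $\rho\geq\kappa$, every subset of $V_\rho$ with a $\Sigma_1(\HS)$ wellorder has cardinality at most $|V_{\rho^-}|$.
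\end{tm}

We first build a tree of iterations, as in \cite[\S2]{LM}. The new point is Claim 2 below, which separates the images of a set by separating the models they belong to.

\begin{lem}\label{lem:tree}
Let $x\notin\HS$, $X\in\pow(\kappa)\cut\HS$ and $\mu<\kappa$. Then there are iteration maps $i_q$ of $V$, for $q\in{}^\eta\kappa$, each above $\mu$ and fixing $\kappa$, such that $q\mapsto i_q(x)$ is injective and $q\mapsto i_q(X)$ is a perfect embedding.
\end{lem}
\begin{proof}
Let $y\in\trcl(\{x\})$ be minimal, and note that $X$ is minimal. By recursion on $l<\eta$ we choose inaccessibles $\delta_l<\gamma_l<\kappa$ and a set $\Gamma_l$ of $2^{\delta_l}$ inaccessibles in $(\gamma_l,\delta_{l+1})$. We arrange that $\delta_0\geq\mu$, that $\delta_l>\sup_{m<l}\delta_m$, and that the $\delta_l$ are cofinal in $\kappa$. Let $F_l=\prod_{m<l}\Gamma_m$. If $f$ is a function on an interval of $\eta$ with $f(l)\in\Gamma_l$, let $j_f$ be the composite of the maps $k^{\delta_l}_{f(l)}$ over that interval. We require:
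\begin{enumerate}
\item[(a)] For all $s\in F_l$, the map $d_l=k^{\delta_l}_{\gamma_l}$ moves both $j_s(y)$ and $j_s(X)\cap\delta_{l+1}$.
\item[(b)] If $\kappa$ is regular, $s\in F_{l+1}$ and $s(l)<\beta\in\Gamma_l$, then there is a set $Z$ such that all elements of $Z\cap\HS$ are $\delta_{l+1}$-fixed, and $j_s(y)\cap Z\neq k^{\delta_l}_\beta(w)\cap Z$ for every $w$.
\end{enumerate}

Given $\delta_l$, we obtain (a) from Lemma~\ref{lem:min}, by taking first $\gamma_l$ and then $\delta_{l+1}$ large enough. If $\kappa$ is regular, this is possible because there are fewer than $\kappa$ sets $j_s(y)$ and $j_s(X)$, and each is minimal. If $\kappa$ is singular, then $d_l$ commutes with each $j_s$ by Lemma~\ref{lem:sing}, so it is enough that $d_l$ move $y$ and $X\cap\delta_{l+1}$.

For (b), write $y'=j_s(y)$ and $k=k^{\delta_l}_\beta$. By (a) and Lemma~\ref{lem:k}, $y'\notin\rg(k)$. Let $w_0=k^{-1}[y']$ and pick $z\in y'\mathbin{\triangle}k(w_0)$. If $z$ is not in the last model of $k$, let $Z=\{z\}$; then $z\in y'\cut k(w)$ for every $w$. Otherwise $z\in k(Y)$ for some $Y$ of size $<\kappa$, and we let $Z=\{z\}\cup k[Y]$. Here, if $k(w)\cap Z=y'\cap Z$, then $w\cap Y=w_0\cap Y$. So $k(w)$ agrees about $z$ with both $k(w_0)$ and $y'$, which is impossible. Altogether the sets $Z$ chosen at stage $l$ have fewer than $\kappa$ elements, so (b) holds if $\delta_{l+1}$ is large enough.

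\head{Claim 1} For $f,g\in F_\eta$ and $l<\eta$, we have $f\rest l=g\rest l$ iff $j_f(X)\cap\delta_l=j_g(X)\cap\delta_l$.

\smallskip
By Lemma~\ref{lem:comp}, $j_f(X)\cap\delta_l=j_{f\restriction l}(X)\cap\delta_l$, which gives one direction. Suppose $f,g$ first differ at $m<l$, and let $w=j_{f\restriction m}(X)\cap\delta_{m+1}$. Then
\[ j_f(X)\cap\delta_{m+1}=k^{\delta_m}_{f(m)}(w)\neq k^{\delta_m}_{g(m)}(w)=j_g(X)\cap\delta_{m+1}, \]
by (a) and Lemma~\ref{lem:k}.

\head{Claim 2} Let $f,g\in F_\eta$, with $f(l)<g(l)$ for cofinally many $l$. Then $j_f(y)$ is not in the last model of $j_g$. Hence $j_f(x)\neq j_g(x)$.

\smallskip
Suppose $j_f(y)$ is in that model. By Lemma~\ref{lem:comp} we can find $l$ and $w$ such that $f(l)<g(l)$ and $j_f(y)=j_{g\restriction[l,\eta)}(w)$. Write
\[ k=k^{\delta_l}_{f(l)},\qquad k'=k^{\delta_l}_{g(l)},\qquad e=j_{f\restriction(l,\eta)},\qquad e'=j_{g\restriction(l,\eta)},\qquad y_0=j_{f\restriction l}(y). \]
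So
\begin{equation}\label{eq:meet} j_f(y)=e(k(y_0))=e'(k'(w)). \end{equation}

Suppose first that $\kappa$ is singular. The nonzero heights of $e$ and $e'$ are inaccessibles above $\delta_{l+1}$, so by Lemma~\ref{lem:sing}, $e$ and $e'$ commute with $k$, $k'$ and $d_l$. Then $k(e(y_0))\in\rg(k')$ by (\ref{eq:meet}), while $d_l$ moves $e(y_0)$ by (a). This contradicts Lemma~\ref{lem:k}.

Now suppose $\kappa$ is regular. By Lemma~\ref{lem:min} part 2, $k(y_0)$ and $j_f(y)$ are subsets of $\HS$. We check that $k'(w)\sub\HS$ too. Let $v\in k'(w)$, so that $e'(v)\in\HS$ by (\ref{eq:meet}). Choose $m>l$ such that $e''=j_{g\restriction[m,\eta)}$ fixes $e'(v)$, and let $p=j_{g\restriction(l,m)}$. Then $e''(p(v))=e'(v)=e''(e'(v))$, so $p(v)=e'(v)\in\HS$. As $p$ is bounded, $v\in\HS$ by Lemma~\ref{lem:min} part 3.

Let $Z$ be given by (b) for $f\rest(l+1)$ and $g(l)$. Both $e$ and $e'$ fix $Z\cap\HS$ pointwise, so by (\ref{eq:meet}), $k(y_0)$ and $k'(w)$ agree on $Z\cap\HS$. Being subsets of $\HS$, they agree on $Z$, contradicting (b). This proves Claim 2.

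\medskip
Finally, fix injections $b_l:\pow(l\times\delta_l)\to\Gamma_l$. For $q\in{}^\eta\kappa$, identified with its graph, let $f_q(l)=b_l(q\cap(l\times\delta_l))$, and let $i_q=j_{f_q}$. If $q\neq r$, then $f_q(l)\neq f_r(l)$ for all large $l$, so $i_q(x)\neq i_r(x)$ by Claim 2. Clearly $q\rest l$ determines $f_q\rest l$. Conversely, given $q$ and $l$, take $m\geq l$ with $q[l]\sub\delta_m$; then $f_r(m)=f_q(m)$ implies $r\rest l=q\rest l$. So by Claim 1, $q\mapsto i_q(X)$ is a perfect embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:dich}]
Fix $x\in D\cut\HS$, and $\mu<\kappa$ such that all defining parameters involved are $\mu$-fixed. Call an iteration map of $V$ \emph{suitable} if it is above $\mu$ and fixes $\kappa$. Since $\Sigma_1$ formulas are upward absolute, suitable maps send $D$ into $D$.

Part 1: By Theorem~\ref{tm:HS} part 3 there is $X\in\pow(\kappa)\cut\HS$. Apply Lemma~\ref{lem:tree}, and note that $\kappa^\eta=2^\kappa$.

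Part 2: Suppose $<^*$ is such a wellorder. As in \cite{Sch}, we look for a descending sequence among the images of $x$. Suitable maps $i$ preserve $<^*$. So $x\leq^*i(x)$, as otherwise $x,i(x),i(i(x)),\ldots$ would be descending. It suffices to find suitable maps $g_n,h_n$, for $n<\om$, such that
\begin{equation}\label{eq:chain} h_n(x)\neq x\quad\text{and}\quad g_n=g_{n+1}\com h_n. \end{equation}
For then $x<^*h_n(x)$, and applying $g_{n+1}$ gives $g_{n+1}(x)<^*g_n(x)$ for all $n$.

\head{Case 1} $\eta>\om$.

By Lemma~\ref{lem:main}, for every $\delta<\kappa$ some bounded iteration above $\delta$ moves $x$. So there is a separated sequence $\langle e_n\rangle_{n<\om}$ of maps above $\mu$, each moving $x$. By Lemma~\ref{lem:comp}, $h_n=e_n$ and $g_n=e_{n\om}$ satisfy (\ref{eq:chain}).

\head{Case 2} $\eta=\om$.

Let $y\in\trcl(\{x\})$ be minimal. By Lemma~\ref{lem:min}, choose inaccessibles $\mu<\delta_0<\beta_0<\delta_1<\beta_1<\cdots$ below $\kappa$ such that $y\notin\rg(e_n)$, where $e_n=k^{\delta_n}_{\beta_n}$. For $A\sub\om$ let $j_A$ be the composite of the sequence whose $n$th term is $e_n$ if $n\in A$, and trivial otherwise. This map is suitable. Its height function is $\beta_n$ on $S\cap[\delta_n,\beta_n)$ for $n\in A$, and $0$ elsewhere.

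If $n\notin A$, then $j_A=j_{A\cut(n+1)}\com j_{A\cap n}$ fixes $\beta_n$. So for disjoint $A,B$, the iteration $j_A$ followed by $j_A(j_B)$ has the same heights as $j_{A\cup B}$. By Lemma~\ref{lem:sing},
\begin{equation}\label{eq:AB} j_A\com j_B=j_{A\cup B}. \end{equation}
Let $B$ be infinite, and suppose $j_B(x)=x$. Then $y$ is in the last model of $j_B$, so by Lemma~\ref{lem:comp}, $y\in\rg(j_{B\cut n})$ for some $n\in B$. But $j_{B\cut n}=e_n\com j_{B\cut(n+1)}$ by (\ref{eq:AB}), contradicting the choice of $e_n$. So $j_B(x)\neq x$. Now let $A_n$ be the set of multiples of $2^n$. Then $g_n=j_{A_n}$ and $h_n=j_{A_n\cut A_{n+1}}$ satisfy (\ref{eq:chain}).

\medskip
For the last assertion, a wellordered set with at least two elements is the field of its wellorder. So if the wellorder is $\Sigma_1(\HS)$, then so is the set, and by part 2 it is contained in $\HS$. Apply Theorem~\ref{tm:HS} part 4.
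\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
By Theorem~\ref{tm:HS}, $|\HS\cap V_u|=\kappa$. So $D\not\sub\HS$, and parts 1 and 2 follow from Theorem~\ref{tm:dich}.

Part 3: At most $\kappa$ elements of $D$ lie in $\HS\cup\Phi[\HS]$. So we can pick $X\in\dom(\Phi)\cut\HS$ with $x=\Phi(X)\notin\HS$. Apply Lemma~\ref{lem:tree}, with $\mu$ such that the parameters defining $\Phi$ are $\mu$-fixed, and let $\iota(q)=i_q(X)$. By upward absoluteness, $\iota(q)\in\dom(\Phi)$ and $\Phi(\iota(q))=i_q(x)$.

Part 4: Suppose $R\rest C$ is a function with domain $C$. For $\xi\in C$, the singleton $\{R(\xi)\}$ is $\Sig$. So $R(\xi)\in\HS\cap V_u$ by Theorem~\ref{tm:dich} part 1, and $R\rest C$ takes at most $\kappa$ values.
\end{proof}

\section{Long Wellorders in $L[\vec U]$}\label{sec:LU}

Let $\kappa$ be any limit of measurables and $\vec U$ as in \S\ref{subsec:V}. Let $L[\vec U]$ be the model constructed from the predicate $\{(\nu,A)\mid A\in U_\nu\}$. It contains $S$, and the restriction of $\vec U$ is a measure sequence there. So the assumptions of \S\ref{subsec:V} hold in $L[\vec U]$, with the same $\kappa$, $S$ and $\eta$. In this section we work inside that model.

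Dimonte, Iannella and L\"ucke \cite[Theorem 1.3]{DIL} showed that in such a model, with $\eta=\om$, the perfect set theorem fails if a cofinal sequence of regular cardinals is allowed as a parameter. They used that sequence to identify an iterate by its club filters, following Kunen \cite{Kunen70}. We use club filters only for comparison, and so need no such parameter. The idea of defining one limit iterate from many different models comes from the analysis of HOD; see \cite{SW}.

\begin{tm}\label{tm:sharp}
Assume ZFC and $V=L[\vec U]$, with $\kappa,\vec U$ as in \S\ref{subsec:V}. Then:
\begin{enumerate}
\item For all $\mu<\kappa$ and $\rho\in\OR$, there is a wellorder $w$ of $N_\mu\cap V_\rho$ such that $\{w\}$ is $\Sig$. If $\mu=0$, then ordinal parameters suffice.
\item There is a $\Sigma_1(\OR)$ wellorder of a family of $2^\kappa$ subsets of $u_2(\kappa)$.
\item $x\in\HS$ iff $\{x\}$ is $\Sig$.
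\item For every $\rho\geq\kappa$, the cardinalities of those subsets of $V_\rho$ which have a $\Sig$ wellorder have supremum exactly $|V_{\rho^-}|$.
\end{enumerate}
\end{tm}
\begin{proof}
Part 1: Replacing $\mu$ by $\min(S\cut\mu)$ does not change $N_\mu$, so assume $\mu\in S$. Then $\vec U\rest\mu\in V_\mu$. Take $\gamma<\mu$ and $a\sub\gamma$ coding $\vec U\rest\mu$, with $\gamma\geq\eta$ if $\kappa$ is singular. If $\mu=\min S$, take $a=\emptyset$.

Call $\vec W$ a \emph{candidate} if it is a measure sequence of $L[a,\vec W]$ whose domain is a cofinal subset of $(\gamma,\kappa)$ of ordertype $\eta$. In that case let $\vec W^\infty$ be the image of $\vec W$ under the complete iteration $J^{\dom(\vec W)}_\kappa$ of $L[a,\vec W]$. The sequence $\vec W_0=\vec U\rest(S\cut\mu)$ is a candidate and $V=L[a,\vec W_0]$. So $N_\mu=L[a,\vec W_0^\infty]$.

\head{Claim} $\vec W^\infty=\vec W_0^\infty$ for every candidate $\vec W$.

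\smallskip
We iterate $(L[a,\vec W],\vec W)$ and $(V,\vec W_0)$ side by side, in $\eta$ rounds, choosing inaccessibles $\theta_l<\kappa$ for $l<\eta$. Before round $l$, both current domains begin with $\langle\theta_m\rangle_{m<l}$. So far the iterations have fewer than $\kappa$ steps, and their critical points are bounded in $\kappa$, so they fix $\kappa$. Hence each current domain has a next element, which is below $\kappa$. Let $\theta_l$ be an inaccessible above both of these elements, and on each side perform a round of $\theta_l$ steps at that element. The resulting measures on $\theta_l$ are restrictions of the club filter, and later rounds do not change them.

Both final maps fix $\kappa$. If $\kappa$ is singular, this is because the final domains have ordertype $\eta$, and so equal $\{\theta_l\mid l<\eta\}$. If $\kappa$ is regular, the iterations are normal and have $\kappa$ steps and heights $<\kappa$, so it follows from Lemma~\ref{lem:bdd} and continuity at $\kappa$. Thus in either case both final domains are $\{\theta_l\mid l<\eta\}$. Let $\vec F$ be the sequence of club filters on the $\theta_l$. Then both last models are $L[a,\vec F]$, and both final measure sequences are the restriction of $\vec F$ to that model. By Lemma~\ref{lem:abs}, $\vec W^\infty$ and $\vec W_0^\infty$ are both the image of this sequence under its complete iteration. This proves the claim.

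\medskip
Let $w$ be the restriction to $V_\rho$ of the order of constructibility of $L[a,\vec W_0^\infty]$. Let $\psi(\vec W,w')$ be the formula, with parameters $a,\gamma,\eta,\kappa,\rho$, which says ``$\vec W$ is a candidate, and $w'$ is the restriction to $V_\rho$ of the order of constructibility of $L[a,\vec W^\infty]$''.

Consider the functions $\vec W$ with $\dom(\vec W)\sub\kappa$ and $W_\nu\sub\pow(\nu)$ for all $\nu$. This is a $\Delta_0$ condition on $\vec W$ and $\kappa$, and only set many $\vec W$ satisfy it. So by reflection there is one ordinal $\Omega$ such that for all these $\vec W$, the parameters are in $L_\Omega[a,\vec W]$ and $\psi$ is absolute between $L_\Omega[a,\vec W]$ and $L[a,\vec W]$. We may also arrange that $\vec W_0,w\in L_\Omega[a,\vec W_0]$. By the claim, $w'=w$ iff there is such a $\vec W$ with
\[ \vec W,w'\in L_\Omega[a,\vec W]\models\psi(\vec W,w'). \]
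This is a $\Sigma_1$ condition in $a$ and ordinals.

Part 2: Since $\pi_0(\kappa)=u$, the set $\pow(u)\cap N_0$ includes $\pi_0[\pow(\kappa)]$, so it has cardinality $2^\kappa$. Restrict to it the wellorder given by part 1 for $\mu=0$ and $\rho=u+1$.

Part 3: If $x\in\HS$, then $x\in N_\mu\cap V_\rho$ for some $\mu$ and some $\rho\geq\kappa$. So $x$ is determined in a $\Sigma_1$ manner by the wellorder of part 1 and the position of $x$ in it. The converse is Theorem~\ref{tm:dich} part 1.

Part 4: Theorem~\ref{tm:dich} gives the upper bound. The lower bound follows from part 1, because $\pi_\mu[V_{\rho_\mu}]\sub N_\mu\cap V_\rho$.
\end{proof}

\section{Questions}\label{sec:q}

\begin{enumerate}
\item By Theorem~\ref{tm:sharp}, ZFC cannot prove Theorem~\ref{tm:main} part 1 for $V_{u+1}$, if limits of measurables are consistent. Does some stronger large cardinal property of $\kappa$ imply it for $V_\rho$, for all $\rho<\kappa^+$?
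\item Can the wellorder in Theorem~\ref{tm:sharp} part 2 be taken to be $\Sigma_1(\{\kappa\})$?
\item Under $I_2(\lambda)$, \cite[Theorem 3.11]{Sch} rules out long wellorders of subsets of $\pow(\lambda)$ even when $V_\lambda$ is allowed as a further parameter. To which ranks does that theorem extend?
\end{enumerate}

\end{document}
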